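\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Hm}{\boldsymbol{H}}
\newcommand{\hv}{\boldsymbol{h}}
\newcommand{\T}{{\mathsf{T}}}
\newcommand{\dM}{d_{\mathrm{m}}}
\newcommand{\dsum}{d_{\mathrm{sum}}}
\newcommand{\dlin}{d_{\mathrm{sum}}^{\mathrm{lin}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The DoF Region of $K$-User Heterogeneous Parallel Broadcast Channels with Outdated CSIT to Within Half a Multicast DoF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a transmitter that serves $K$ users, each with $N$ antennas, over a MIMO broadcast channel (BC) and a parallel noiseless multicast channel with $\dM$ degrees of freedom (DoF). The transmitter has at least $KN$ antennas and learns the channel after a fraction $\gamma$ of each coherence block. Chen, Yang, \"Ozg\"ur and Goldsmith found the DoF region for two users. For $K$ users they gave sum DoF bounds whose gap can grow linearly in $K$. We determine the whole DoF region, for every $K$, to within $N\gamma/2$ multicast DoF. As a consequence, the sum DoF is asymptotically given by a Lambert function law. The scheme lets users overhear new coordinates of long MDS codewords and then merges the codewords. We show that our outer bound is exact in several new regimes, and we prove that it is not exact in general. For three users we also find the exact linear sum DoF for every $\dM$. It turns out to depend on the coherence time.
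\end{abstract}

\section{Introduction}

In a heterogeneous network, a base station can often reach its users in two ways: over a multi-antenna downlink, and through a local access point that all of them hear. The downlink needs timely channel state information at the transmitter (CSIT), while the shared link needs none. This paper asks how much shared capacity is required to support given user demands when the CSIT is outdated.

We use the model of Chen, Yang, \"Ozg\"ur and Goldsmith \cite{CYOG}. A MIMO BC with $M\ge KN$ transmit antennas and $K$ users with $N$ antennas each runs in parallel with a multicast channel of $\dM$ DoF, and the CSIT is delayed by a fraction $\gamma$ of the coherence block. The main theorem of \cite{CYOG} gives the DoF region for $K=2$. For $K\ge3$, the sum DoF is determined there only when
\[
\dM\le \frac{N\gamma}{K\sum_{k<K}1/k}\qquad\text{or}\qquad \dM\ge K(K-1)N\gamma .
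\]
In between, the bounds can be far apart. For $N=\gamma=1$, $\dM=K$ and large $K$, they place the sum DoF between about $1.5K$ and $1.866K$.

In this work we give an explicit polytope $\Pc(\dM)$ such that the DoF region $\Dc(\dM)$ satisfies
\[
\Dc(\dM)\subseteq\Pc(\dM)\subseteq\Dc(\dM+N\gamma/2).
\]
For single-antenna users, the multicast DoF needed by any DoF tuple is thus known to within $1/2$, however many users there are. In the example above, the sum DoF is $cK+O(1)$, where $c=1.763\ldots$ solves $c\ln c=1$.

For two users, $\Pc(\dM)$ is the exact region found in \cite{CYOG}. For any $K$, each inequality of $\Pc(\dM)$ defines a facet of the true region when $\dM$ is large. One might therefore expect $\Dc=\Pc$ in general. We disprove this, for arbitrary codes, already with three users. For three users we also determine exactly what sum DoF linear schemes can achieve. The exact DoF region for $K\ge3$ and all $\dM$ remains open.

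Our schemes build on Maddah-Ali and Tse \cite{MAT}, whose higher-order symbols are scalars wanted by several users. Such a symbol is a codeword of a repetition code. The main new step is to replace it by a codeword of a maximum distance separable (MDS) code of large dimension. Compressing linearly dependent data with a common linear map goes back to K\"orner and Marton \cite{KM}, and the noiseless delivery of linear functions is studied in \cite{SJ,YJ}. We also use the overloading idea of \cite{CYOG}, whose model was extended to the two-user interference channel in \cite{CGOY}. The differences of harmonic numbers that appear below also occur in the cache-aided BC \cite{ZE}.

Our outer bound combines the two genie-aided arguments of \cite{CYOG} into a single chain. Rank-based converses for linear schemes with delayed CSIT were developed in \cite{LAS,LTA}. The proof that $\Dc\ne\Pc$ uses conditionally independent copies, as in \cite{ZY}, together with an entropic form of the aligned images idea of \cite{DJ}.

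Section~\ref{sec:model} gives the model, Section~\ref{sec:example} an example, and Section~\ref{sec:main} the results. Sections~\ref{sec:ach} and~\ref{sec:conv} prove the main theorem. Section~\ref{sec:exact} contains the schemes behind the exact results, and the appendices contain the three-user converses.

We write $[k]=\{1,\dots,k\}$, $x^+=\max\{x,0\}$ and $\eta_k=\sum_{i=1}^k1/i$, with $\eta_0=0$. The Lambert function $\omega(x)$ is the solution of $\omega e^{\omega}=x$ for $x\ge0$. Entropy and differential entropy are $H(\cdot)$ and $h(\cdot)$, and $\log$ has base $2$.

\section{System model}\label{sec:model}

At time $t$, user $k\in[K]$ receives
\[
y_k[t]=\Hm_k[t]\,x[t]+z_k[t].
\]
Here $\Hm_k[t]\in\CC^{N\times M}$ with $M\ge KN$, the noises are independent $\mathcal{CN}(0,I)$, and the input has average power at most $P$. The channel entries are i.i.d.\ $\mathcal{CN}(0,1)$ and are redrawn independently every $T_c$ channel uses.

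The first $\tau=\gamma T_c\ge1$ uses of each block are called \emph{stale}. During them, the transmitter knows only the channels of earlier blocks. In the other uses it also knows the current channel. The users know the collection $\Omega$ of all channel matrices.

A noiseless multicast channel carries $\dM\log P$ bits per channel use to all users. The messages $W=(W_1,\dots,W_K)$ are independent and uniform, and the inputs to both channels are functions of $W$ and the available CSIT. The DoF region $\Dc(\dM)$ is the closure of the set of tuples $d_k=\lim_{P\to\infty}R_k/\log P$ with achievable rates $R_k$. The largest value of $\sum_kd_k$ in it is $\dsum$. The region is convex and symmetric, so $\dsum$ is attained at a tuple with equal entries.

A \emph{linear scheme} works over a frame of $n$ channel uses, made of whole blocks, and carries vectors $w_k\in\CC^{D_k}$. Each input $x[t]$ is linear in $w=(w_1,\dots,w_K)$, with coefficients that depend on the available CSIT. After the frame, $m$ linear forms in $w$ are multicast. Almost surely, each $w_k$ must be determined by these forms and the noiseless outputs of user $k$. The linear sum DoF $\dlin$ is the supremum of $\sum_kD_k/n$ over linear schemes with $m\le n\dM$. Lemma~\ref{lem:noise} shows that $\dlin\le\dsum$.

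\section{Example of the overhear-and-merge scheme}\label{sec:example}

Take $K=M=12$, $N=\gamma=T_c=1$ and $\dM=16$, and ignore the noise.

\subsubsection{Phase 1 - overhear a new coordinate}
Let $u,v\in\CC^{12}$ hold fresh symbols for users $i$ and $i'$, where $i=i'$ is allowed. The transmitter sends $x=u+v$. Once it learns the $12\times12$ channel matrix $\Hm$, it decides to deliver $u'=\Hm u$ and $v'=\Hm v$, which determine $u$ and $v$.

For each $k$, the triple $(u'_k,\,v'_k,\,-u'_k-v'_k)$ has zero sum. Assign its entries to users $i$, $i'$ and $k$. User $k$ has already received its entry.

\subsubsection{Phase 2 - merge and multicast}
Repeat Phase 1 for all $(i,i')$ and for all three positions of the overheard entry. Every ordered triple of users then has three zero-sum vectors $c_1,c_2,c_3$, and its $p$th user knows the $p$th entry of $c_p$.

The transmitter multicasts $c_1-c_3$ and $c_2-c_3$. This takes four symbols, because both differences have zero sum. Each of the three users now recovers its entry of all three vectors, so six information symbols are delivered.

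Each channel use thus carries $24$ information symbols and needs $16$ multicast symbols. The lower bound of \cite{CYOG} at this point is $528/23<23$. The example uses an MDS code of dimension $2$ and length $3$. With longer codes, and with our outer bound, we obtain $25.5<\dsum<26$.

\section{Main results}\label{sec:main}

\subsection{$K$-user case}

Zero forcing in the non-stale uses gives each user $N(1-\gamma)$ DoF. For $d\in\mathbb{R}_+^K$, let
\[
\delta_1\ge\delta_2\ge\dots\ge\delta_K
\]
be the remaining demands $\bigl(d_k-N(1-\gamma)\bigr)^+$ in decreasing order. Define $\Pc(\dM)$ as the set of $d\in\mathbb{R}_+^K$ such that
\begin{equation}\label{eq:P}
\sum_{k\le L}\delta_k+L\sum_{k>L}\frac{\delta_k}{k}\ \le\ LN\gamma+\dM,\qquad L=1,\dots,K .
\end{equation}
For $K=2$ this is the region in \cite[Theorem~1]{CYOG}.

\begin{theorem}\label{thm:main}
For all $K$, $N$, $M\ge KN$, $T_c$, $\gamma$ and $\dM\ge0$,
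\[
\Dc(\dM)\subseteq\Pc(\dM)\subseteq\Dc(\dM+N\gamma/2).
\]
\end{theorem}
\begin{proof}
The right inclusion is proved in Section~\ref{sec:ach} and the left one in Section~\ref{sec:conv}.
\end{proof}

For the sum DoF, define
\[
\Lambda(x)=KN(1-\gamma)+\frac{KN\gamma}{\omega(KN\gamma/x)},\qquad \Lambda(0)=KN(1-\gamma).
\]

\begin{corollary}[Sum DoF]\label{cor:sum}
We have $\Lambda(\dM)\le\dsum\le\Lambda(\dM+N\gamma/2)$. Moreover, $\dsum/\Lambda(\dM+N\gamma/2)\to1$ as $K\to\infty$, uniformly in all other parameters.
\end{corollary}
\begin{proof}
See Section~\ref{sec:cor}.
\end{proof}

In the following cases there is no gap at all.

\begin{theorem}[Exact regimes]\label{thm:exact}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $\delta_L\ge KN\gamma$ and $\sum_{k>L}\delta_k/k\le N\gamma$ for some $L\in[K]$. Then $d\in\Dc(\dM)$ if and only if the $L$th inequality in \eqref{eq:P} holds.
\item[(b)] If $K\ge3$ and $\dM\ge\frac{K^2(K-1)(K-2)}{K^2-K+1}N\gamma$, then
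\[
\dsum=KN(1-\gamma)+\min\Bigl\{KN\gamma+\dM,\ \frac{K^2}{K^2-1}\bigl((K-1)N\gamma+\dM\bigr)\Bigr\}.
\]
\item[(c)] If $K=3$, then $\Dc(\dM)=\Pc(\dM)$ for $\dM\ge3N\gamma$ and for $\dM\le\frac38N\gamma$. When $\tau\ge2$, the constant $\frac38$ can be replaced by $\frac9{13}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The converses follow from Theorem~\ref{thm:main}. The schemes are in Section~\ref{sec:exact}.
\end{proof}

By part (a), every inequality in \eqref{eq:P} defines a facet of $\Dc(\dM)$ once $\dM>K(K-1)N\gamma$. The upper bound in part (b) already appears in \cite{CYOG}, and the matching scheme is new.

\subsection{Three-user case}

Let $\mu=\dM/(N\gamma)$. For $K=3$, the sum DoF was left open in \cite{CYOG} for $2/9<\mu<6$. Theorem~\ref{thm:exact} reduces this interval to $3/8<\mu<18/7$, and to $9/13<\mu<18/7$ when $\tau\ge2$. For linear schemes we close it.

\begin{theorem}[Linear sum DoF]\label{thm:lin}
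Let $K=3$. If $\tau\ge2$, then
\[
\dlin=3N(1-\gamma)+N\gamma\min\Bigl\{\frac{18(1+\mu)}{11},\ \frac{36+24\mu}{19},\ \frac{9(2+\mu)}{8},\ 3+\mu\Bigr\}.
\]
If $\tau=1$, the same formula holds with the additional term $18(10+9\mu)/107$ in the minimum.
\end{theorem}
\begin{proof}
See Section~\ref{sec:three} for the schemes and Appendix~\ref{app:lin} for the converse.
\end{proof}

A longer coherence time therefore helps linear schemes even when the CSIT is completely outdated. The last result holds for arbitrary codes.

\begin{theorem}[The polytope is not always achievable]\label{thm:strict}
For $K=3$ and $N=\gamma=T_c=1$,
\[
\dsum\le\frac{99+72\dM}{52}.
\]
In particular, $(\frac65,\frac65,\frac65)$ lies in $\Pc(\frac65)$ but not in $\Dc(\frac65)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:strict}.
\end{proof}

\section{Achievability for the $K$-user MIMO BC with a multicast channel}\label{sec:ach}

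\subsection{Cost of a linear scheme}

All our schemes are linear. The following standard fact allows us to ignore the noise.

\begin{lemma}\label{lem:noise}
A linear scheme with $m\le n\dM$ gives $(D_1/n,\dots,D_K/n)\in\Dc(\dM)$.
\end{lemma}
\begin{proof}
Fix $\epsilon>0$. Choose $B$ so that, with probability at least $1-\epsilon$, all encoding and decoding matrices have norm at most $B$. The transmitter replaces any encoding matrix of larger norm by zero, which it can do causally.

Draw the symbols from a unit-spaced square constellation with $\Theta(P)$ points. If the implied constant is small enough, the power constraint holds, and each multicast form takes at most $P$ values after rounding to a Gaussian integer. The rounded forms are multicast during the next frame.

On the good event, user $k$ obtains $w_k$ up to an error whose second moment is bounded independently of $P$. Its mutual information per frame is thus at least $(1-\epsilon)D_k\log P-O(1)$. Random coding across frames achieves this rate. Let $\epsilon\to0$.
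\end{proof}

From now on, the non-stale uses are reserved for zero forcing. We measure \emph{time} so that one stale use counts as $N$ units. A linear scheme on the stale uses has a vector $(D_1,\dots,D_K;T,m)$, where $T=nN\gamma$ is its time. We say that a demand $\delta\in\mathbb{R}_+^K$ \emph{has cost} $(T,m)$ if $(\delta;T,m)$ lies in the closed convex cone generated by these vectors. Costs can be added, scaled and increased.

One stale use can send $N$ symbols to every user. Hence
\begin{equation}\label{eq:move}
\text{cost }(T,m)\ \text{ implies cost }\ (T+x,\,m-x)\quad\text{for }0\le x\le m .
\end{equation}
After relabeling the users, it follows that $d\in\Dc(\dM)$ whenever $\delta$ has cost $(N\gamma,\dM)$. Indeed, we concatenate schemes that approach this cost, remove any vanishing excess of multicast symbols by \eqref{eq:move}, and apply Lemma~\ref{lem:noise}.

Let $\mathbf 1_j$ be the demand of one symbol for each user in $[j]$. With $\delta_{K+1}=0$,
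\begin{equation}\label{eq:layers}
\delta=\sum_{j=1}^K(\delta_j-\delta_{j+1})\mathbf 1_j .
\end{equation}

\subsection{Overhearing and merging}

A \emph{packet} is a vector $s$ of linear forms in the information symbols, together with a list of \emph{requests} $(k_i,a_i)$. The request $(k_i,a_i)$ means that user $k_i$ must learn $a_i^\T s$. The list is the \emph{type} of the packet. We may \emph{replace} a set of packets by another set if meeting the new requests allows the users to meet the old ones. Users undo the replacements in reverse order.

\begin{lemma}[Overhearing]\label{lem:hear}
Fix a vector $b$ and $jN$ packets of one type, where $j\le K$. After one stale use, they can be replaced by $jN$ packets of the same type, split into $j$ groups of $N$, such that user $k\in[j]$ knows $b^\T s$ for each packet $s$ in group $k$. With two stale uses in the same block, the same holds for two vectors $b$ simultaneously.
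\end{lemma}
\begin{proof}
Let the packets be the columns of $S$, and send $x=S^\T b$ from $jN$ antennas. The square channel matrix $\Hm$ from these antennas to the users in $[j]$ is almost surely invertible. Take the columns of $S'=S\Hm^\T$ as the new packets.

The outputs are $\Hm x=S'^\T b$, so the $i$th receive antenna observes $b^\T s'_i$. For any request vector $a$, the row $a^\T S'$ determines $a^\T S$. A second use in the same block has the same $\Hm$, and so the same $S'$.
\end{proof}

Overhearing therefore takes time $1/j$ per packet, and each user overhears a fraction $1/j$ of the packets.

\begin{lemma}[Merging]\label{lem:merge}
Let $s_1,\dots,s_\ell$ have a common type with requests $(k_i,a_i)$, $i\in[\ell]$. If user $k_i$ knows $a_i^\T s_i$ for each $i$, then the packets can be replaced by $\ell-1$ packets of the same type.
\end{lemma}
\begin{proof}
Use the packets $s_p-s_\ell$ for $p<\ell$. User $k_i$ learns all differences between the numbers $a_i^\T s_1,\dots,a_i^\T s_\ell$, and it knows one of these numbers.
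\end{proof}

Each scheme below has finitely many stages, or is a limit of such schemes. A stage needs only the CSIT of earlier stages. We run many copies at once, so that all packet counts are integers and each stage fills the stale uses of whole blocks. Counts are stated per unit of demand.

\subsection{The MDS scheme}

\begin{proposition}\label{prop:mds}
For all $j\in[K]$ and $t\ge0$, the demand $\mathbf 1_j$ has cost $(t,\,je^{-t})$.
\end{proposition}
\begin{proof}
Fix integers $1\le r\le q$ and put $a_i=(1,i,\dots,i^{r-1})^\T$ for $i\in[q]$. Any $r$ of these vectors form a basis of $\CC^r$.

A type of \emph{level} $\ell$ is specified by a set $I\subseteq[q]$ of size $\ell$ and a map $f:I\to[j]$, which need not be injective. Its packets have length $r$, and its requests are $(f(i),a_i)$ for $i\in I$. A collection of level-$\ell$ packets is \emph{balanced} if all types of that level occur equally often.

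Any $r$ information symbols can serve as the requested values of a level-$r$ packet. So the demand $\mathbf 1_j$ can be arranged as a balanced collection of $j/r$ packets of level $r$.

Suppose that we have a balanced collection of $j/\ell$ packets of level $\ell<q$. Divide the packets of each type $(I,f)$ equally among the indices $i\notin I$, and apply Lemma~\ref{lem:hear} to part $i$ with $b=a_i$. The total time is $1/\ell$. If user $k$ overhears a packet in part $i$, add the request $(k,a_i)$ to that packet. It now has level $\ell+1$, and its new request is already met.

Fix a type $(I',f')$ of level $\ell+1$ and an index $i\in I'$. The packets of this type whose request $i$ is the new one arise in exactly one way: from the type $(I'\setminus\{i\},f'|_{I'\setminus\{i\}})$, part $i$, and user $f'(i)$. Their number is therefore the same for all $(I',f',i)$. So Lemma~\ref{lem:merge} applies to all packets, in groups of $\ell+1$. It leaves a balanced collection of
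\[
\frac{j}{\ell}\cdot\frac{\ell}{\ell+1}=\frac{j}{\ell+1}
\]
packets of level $\ell+1$.

At level $q$, multicast all $r$ entries of every packet. The cost is $\bigl(\sum_{\ell=r}^{q-1}1/\ell,\ jr/q\bigr)$. Let $r\to\infty$ with $q/r\to e^t$.
\end{proof}

\subsection{Proof of the right inclusion in Theorem~\ref{thm:main}}\label{sec:gap}

For $L=0,\dots,K$, define the \emph{corner points}
\begin{equation}\label{eq:corner}
(T_L,m_L)=\Bigl(\sum_{k>L}\frac{\delta_k}{k},\ \sum_{k\le L}\delta_k\Bigr).
\end{equation}
With $(T,m)=(N\gamma,\dM)$, the $L$th inequality in \eqref{eq:P} reads $LT+m\ge LT_L+m_L$. Its boundary line passes through corners $L-1$ and $L$. Also $T_K=0$ and $m_0=0$. So if $d\in\Pc(\dM)$, then $(N\gamma,\dM)$ dominates, in both coordinates, a convex combination of the corners. It therefore suffices to show that $\delta$ has cost $(T_L,\,m_L+T_L/2)$ for each $L$.

For $0\le L\le j$ we have
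\begin{equation}\label{eq:half}
j\,e^{-(\eta_j-\eta_L)}\le L+\tfrac12(\eta_j-\eta_L).
\end{equation}
This is an equality for $L=j$. To pass from $L$ to $L-1$, multiply by $e^{-1/L}\le1$ and use $Le^{-1/L}\le L-1+\frac1{2L}$.

Now use the decomposition \eqref{eq:layers}. A layer $\mathbf 1_j$ with $j\le L$ is multicast, at cost $(0,j)$. For $j>L$, Proposition~\ref{prop:mds} and \eqref{eq:half} give the cost $\bigl(\eta_j-\eta_L,\ L+\frac12(\eta_j-\eta_L)\bigr)$. Since
\begin{equation}\label{eq:abel}
\sum_{j>L}(\delta_j-\delta_{j+1})(\eta_j-\eta_L)=T_L,\qquad
\sum_{j}(\delta_j-\delta_{j+1})\min\{j,L\}=m_L,
\end{equation}
the total cost is $(T_L,\,m_L+T_L/2)$, as required.

\subsection{Proof of Corollary~\ref{cor:sum}}\label{sec:cor}

Write a symmetric demand as $\delta_k=N\gamma/t$ with $t>0$. Its sum DoF is $KN(1-\gamma)+KN\gamma/t$. By Proposition~\ref{prop:mds}, it is achievable if $\dM\ge KN\gamma e^{-t}/t$. This gives the lower bound.

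Conversely, if it is achievable, then by the outer bound of Section~\ref{sec:conv} the point $(t,\,t\dM/(N\gamma))$ dominates a convex combination of the points $(\eta_K-\eta_L,L)$. By \eqref{eq:half}, these points lie on or above the graph of the convex decreasing function $Ke^{-t}-t/2$. Hence $\dM+N\gamma/2\ge KN\gamma e^{-t}/t$, which gives the upper bound.

For the limit, put $\mu=\dM/(N\gamma)$. Since $\omega$ is concave and $\omega(0)=0$,
\[
\omega(K/\mu)\le\Bigl(1+\frac1{2\mu}\Bigr)\,\omega\bigl(K/(\mu+\tfrac12)\bigr).
\]
This settles the case $\mu\ge\ln K$. If $\mu<\ln K$, then $\omega(K/(\mu+\frac12))\ge(1-o(1))\ln K$. On the other hand, Proposition~\ref{prop:mds} with $t=\ln K$ and \eqref{eq:move} give $\dsum\ge KN(1-\gamma)+KN\gamma/(1+\ln K)$. The limit follows.

\section{Converse for the $K$-user MIMO BC with a multicast channel}\label{sec:conv}

Consider reliable codes of length $n$. Let $Y_k$ be all the outputs of user $k$, let $\bar Y_k$ be its stale outputs, and let $Y_0$ be the multicast data, which is a function of $(W,\Omega)$. We write $\lesssim$ for an inequality up to terms that vanish after dividing by $n\log P$ and letting first $n$ and then $P$ tend to infinity.

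Given $(W,\Omega)$, the outputs are independent Gaussians. So, given $\Omega$, the mutual information between $W$ and a set of outputs can only decrease if we also condition on other outputs, on messages, or on $Y_0$. The next lemma is a block version of the entropy symmetry used in \cite{CYOG}.

\begin{lemma}\label{lem:sym}
For $1\le k<K$,
\[
I(W;\bar Y_{k+1}\mid \bar Y_{[k]},W_{[k]},\Omega)\le\frac1k\,I(W;\bar Y_{[k]}\mid W_{[k]},\Omega).
\]
\end{lemma}
\begin{proof}
Let $\bar Y_{i,b}$ be the part of $\bar Y_i$ in block $b$. Let $F_b$ consist of $W_{[k]}$, $\Omega$, and the stale outputs of the users in $[k]$ before block $b$. Put
\[
g_{i,b}=I(W;\bar Y_{i,b}\mid\bar Y_{[i-1],b},F_b).
\]
The stale inputs of block $b$ depend only on $W$ and earlier channels. The joint law of these variables is therefore unchanged if we permute the users' pairs (channel, stale output) in block $b$. Hence
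\[
g_{i+1,b}\le I(W;\bar Y_{i+1,b}\mid\bar Y_{[i-1],b},F_b)=g_{i,b}.
\]
By the chain rule, the left side of the lemma is at most $\sum_bg_{k+1,b}$, and the right side equals $\frac1k\sum_b\sum_{i\le k}g_{i,b}$.
\end{proof}

Order the users so that $d_1\ge\dots\ge d_K$, and put $\Phi_k=I(W;Y_{[k]},Y_0\mid W_{[k]},\Omega)$. Fano's inequality gives
\begin{align*}
nR_{k+1}+\Phi_{k+1}&\lesssim I(W;Y_{[k+1]},Y_0\mid W_{[k]},\Omega)\\
&=\Phi_k+I(W;Y_{k+1}\mid Y_{[k]},Y_0,W_{[k]},\Omega)\\
&\lesssim\Phi_k+\tfrac1k\Phi_k+N(1-\gamma)\,n\log P .
\end{align*}
The last step uses Lemma~\ref{lem:sym} for the stale outputs and the power constraint for the others. Whenever $\delta_{k+1}>0$, this reads
\[
\frac{\delta_{k+1}}{k+1}\,n\log P\lesssim\frac{\Phi_k}{k}-\frac{\Phi_{k+1}}{k+1}.
\]
Let $K'$ be the number of positive $\delta_k$, and let $L\le K'$. Sum over $k=L,\dots,K'-1$, use $\Phi_{K'}\ge0$, and apply Fano's inequality once more. We get
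\begin{equation}\label{eq:key}
\Bigl(\sum_{k\le L}d_k+L\sum_{k>L}\frac{\delta_k}{k}\Bigr)n\log P
\lesssim n\sum_{k\le L}R_k+\Phi_L\lesssim I(W;Y_{[L]},Y_0\mid\Omega).
\end{equation}
The right side is $\lesssim(LN+\dM)\,n\log P$, which proves \eqref{eq:P} for $L\le K'$. For $L\ge K'$, the left side of \eqref{eq:P} equals $\sum_k\delta_k$ and the right side increases with $L$. This completes the proof of Theorem~\ref{thm:main}.

\section{Schemes for the exact results}\label{sec:exact}

Some steps below return a fixed fraction, smaller than one, of the packets they consume. We repeat such a step many times and multicast the vanishing remainder. In the limit, only the net consumption counts.

\subsection{Users with large demands: Theorem~\ref{thm:exact}(a)}

Fix $j>L$. Call the users in $[L]$ \emph{large}, and call the other $J=j-L$ users in $[j]$ \emph{small}. We use $jN$ transmit antennas.

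Whenever a signal $x$ is sent for the small users, add to it a fresh vector $v_i\in\CC^{jN}$ for each large user $i$. Later, for each $i\in[L]$, multicast
\[
\Hm_ix\qquad\text{and}\qquad \Hm_kv_i\quad(k\in[j],\ k\ne i).
\]
Large user $i$ can then isolate $\Hm_iv_i$ and solve for $v_i$. The number of multicast symbols equals the number of symbols delivered to the large users. Each small user $k$ obtains $\Hm_kx$, and also $\Hm_ix$ for all $i\in[L]$.

We claim that time $\eta_j-\eta_L$ now suffices to deliver one symbol to each small user. As in \cite{MAT}, a symbol of order $i$ is a scalar packet requested by $i$ small users. Take such symbols, spread equally over all sets of $i$ small users, and apply Lemma~\ref{lem:hear} with $b=1$. There are three cases.
\begin{itemize}
\item A fraction $L/j$ is overheard by large users, and so becomes known to everybody.
\item A fraction $i/j$ is overheard by a requesting user. Merging reduces it to $(i-1)/j$.
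\item A fraction $(J-i)/j$ is overheard by another small user. Adding that user's request and merging gives a fraction $\frac{J-i}{j}\cdot\frac{i}{i+1}$ of symbols of order $i+1$.
\end{itemize}
Clearing $Q_i$ symbols of order $i$ thus takes time $t_i=Q_i/(j-i+1)$ and creates $Q_{i+1}=t_i(J-i)\,i/(i+1)$ symbols of order $i+1$. From $Q_1=J$ we get $t_i=\binom Ji/\bigl(i\binom ji\bigr)$. By the beta integral,
\[
\sum_{i=1}^Jt_i=\int_0^1\sum_{i=1}^J\binom Ji\xi^{i-1}(1-\xi)^{j-i}\,d\xi=\int_0^1\sum_{k=L}^{j-1}(1-\xi)^k\,d\xi=\eta_j-\eta_L .
\]
This proves the claim.

Apply this scheme for each $j>L$ with weight $\delta_j-\delta_{j+1}$. By \eqref{eq:abel}, all users $k>L$ are served in time $T_L\le N\gamma$. In the remaining time, use the same construction with $j=L$ and $x=0$, omitting the forms $\Hm_ix$. This is the overloading scheme of \cite{CYOG}. Per unit of time it delivers $L^2$ symbols and multicasts $L^2-L$.

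Each large user has now received at most $KN\gamma\le\delta_L$ symbols. Multicast the rest of its demand. The total number of multicast symbols is $m_L-L(N\gamma-T_L)$, which is at most $\dM$ exactly when the $L$th inequality in \eqref{eq:P} holds.

\subsection{Zero-sum packets: Theorem~\ref{thm:exact}(b)}\label{sec:zero}

Put $r=K-1$. A \emph{zero-sum packet} has length $r$. User $k<K$ requests its $k$th entry, and user $K$ requests minus the sum of its entries. Denote the request vectors by $a_1,\dots,a_K$.

Take one information symbol for each user, and let their sum be overheard. If user $k$ knows the sum, its symbol can be replaced by minus the sum of the others. So in time $1/K$, the demand $\mathbf 1_K$ becomes one zero-sum packet. Multicasting that packet gives the cost
\begin{equation}\label{eq:over}
(1/K,\ K-1),
\end{equation}
which is the overloading point of \cite{CYOG}.

We can instead process the zero-sum packets further. Regard $r$ of them, the columns of an $r\times r$ matrix $S$, as a single packet, and let $\tr S$ be overheard. Suppose that user $k$ knows $\tr S$. Choose an invertible matrix $G$ with rows $a_k^\T,g_2^\T,\dots,g_r^\T$, and replace $S$ by $S'=SG^{-1}$. Then
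\[
\tr S=\tr(GS')=a_k^\T s'_1+\sum_{i=2}^rg_i^\T s'_i .
\]
Let user $k$ request all entries of $s'_2,\dots,s'_r$, and call these \emph{extended} packets. Once they are delivered, user $k$ knows $a_k^\T s_1'$. The first columns, one for each $k$, can therefore be merged into $K-1$ zero-sum packets.

In one unit of time, the net consumption is $Kr-(K-1)=(K-1)^2$ zero-sum packets, and $K(K-2)$ extended packets are created. If we multicast the extended packets, then $\mathbf 1_K$ has cost
\begin{equation}\label{eq:second}
\Bigl(\frac1K+\frac1{(K-1)^2},\ \frac{K(K-2)}{K-1}\Bigr).
\end{equation}
Both \eqref{eq:over} and \eqref{eq:second} satisfy $(K-1)T+m=(K^2-1)/K$, which is equality in \eqref{eq:P} for $L=K-1$. Both \eqref{eq:over} and $(0,K)$ give equality for $L=K$. The ratio $m/T$ at \eqref{eq:second} is $K^2(K-1)(K-2)/(K^2-K+1)$. Time sharing proves part (b).

\subsection{Three users: the schemes for Theorem~\ref{thm:lin}}\label{sec:three}

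For $K=3$, an extended packet is equivalent to two \emph{pair symbols}, that is, scalars requested by two users. So after time $7/12$, the demand $\mathbf 1_3$ has become $3/2$ pair symbols, spread equally over the three pairs of users.

Let $u_k$ denote a pair symbol requested by the two users other than $k$. Call a pair symbol \emph{half known} if one of its two users knows it. We use each step below equally often under all permutations of the users. Half-known symbols can then be merged two into one. The counts refer to three packets, one overheard by each user.
\begin{enumerate}
\item[(i)] \emph{Overhear $u_1$.} If user 2 or 3 hears it, it is half known. If user 1 hears it, add that user's request, merge three such symbols into two, and multicast them. The net consumption is $3-1=2$ pair symbols, at cost $(1,\frac23)$. This is the step used in \cite{MAT,CYOG}.
\item[(ii)] \emph{For the packet $(u_1,u_2)$, overhear $u_1+u_2$.} If user $k\in\{1,2\}$ hears it, multicast $u_k$. The other symbol becomes half known. If user 3 hears it, keep $u_1$ as a pair symbol. Its delivery makes $u_2$ half known. The net consumption is $6-\frac32-1=\frac72$, at cost $(1,2)$.
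\item[(iii)] \emph{For the packet $(u_1,u_2,u_3)$, overhear both $u_1-u_2$ and $u_2-u_3$.} This needs $\tau\ge2$. If user $k$ hears them, multicast $u_k$. The other two symbols become half known. The net consumption is $9-3=6$, at cost $(2,3)$.
\end{enumerate}
Together with \eqref{eq:over} and \eqref{eq:second}, we obtain the following costs for $\mathbf 1_3$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\text{scheme}&\text{(i)}&\text{(ii)}&\text{(iii)}&\eqref{eq:second}&\eqref{eq:over}\\\hline
(T,m)&(\frac43,\frac12)&(\frac{85}{84},\frac67)&(\frac{13}{12},\frac34)&(\frac7{12},\frac32)&(\frac13,2)\\
\mu=m/T&\frac38&\frac{72}{85}&\frac9{13}&\frac{18}7&6\\
3/T&\frac94&\frac{252}{85}&\frac{36}{13}&\frac{36}7&9
\end{array}
\]
Step (iii) needs pairs of stale uses in one block, but an odd $\tau\ge3$ causes no loss. Stagger many batches so that all stages run at the same time, on different batches. The paired uses then make up a fraction of the stale uses that tends to $6/13$, while every block has room for a fraction $2\lfloor\tau/2\rfloor/\tau\ge2/3$.

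The last two rows of the table list the breakpoints of the minimum in Theorem~\ref{thm:lin}, where column (iii) is omitted if $\tau=1$ and columns (i) and (ii) are omitted if $\tau\ge2$. Time sharing among these costs, $(0,3)$ and $(\frac{11}6,0)$ proves achievability. The last of these costs follows from (i) and \eqref{eq:move}.

\subsection{The three-user region: Theorem~\ref{thm:exact}(c)}

First let $\mu\le3/8$, or let $\mu\le9/13$ and $\tau\ge2$. For $j=1,2,3$, the demand $\mathbf 1_j$ has a cost with $T+m=\eta_j$ and $m\ge\mu T$. For $j=1$ take $(0,1)$, for $j=2$ take $(\frac12,1)$ from \eqref{eq:over}, and for $j=3$ take (i) or (iii). By \eqref{eq:move} we may assume that $m=\mu T$. By \eqref{eq:layers}, $\delta$ then has a cost with $T+m=\sum_k\delta_k/k$ and $m=\mu T$. So the inequality $L=1$ in \eqref{eq:P} is sufficient for achievability.

Now let $\mu\ge3$. Corners $2$ and $3$ in \eqref{eq:corner} are costs of $\delta$, by \eqref{eq:over} and multicasting. Write
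\[
\delta=\alpha(1,1,1)+\beta(1,1,0)+\theta(\tfrac52,1,1)+\kappa(1,0,0)
\]
with nonnegative coefficients and $\theta=\min\{\delta_3,\frac23(\delta_1-\delta_2)\}$, so that $\alpha\kappa=0$. The four demands have costs $(\frac7{12},\frac32)$, $(\frac12,1)$, $(\frac56,\frac52)$ and $(0,1)$. The third comes from the scheme of part (a) with $L=1$ and $j=3$. Let $(T^*,m^*)$ be the resulting cost of $\delta$.

If $\alpha=0$, then $(T^*,m^*)$ is corner $1$, and corner $0$ follows from \eqref{eq:move}. All corners are then costs of $\delta$, and we are done.

If $\kappa=0$, then $(T^*,m^*)$ lies on the boundary line for $L=2$, with $T^*\ge T_2$ and $m^*\le3T^*$. For $N\gamma\le T^*$, time sharing with corners $2$ and $3$ meets \eqref{eq:P}. For $N\gamma>T^*$, we have $\dM\ge3N\gamma\ge m^*$, so $(T^*,m^*)$ itself suffices.

\section{Conclusion}

For any number of users, the multicast DoF required by a DoF tuple is given by \eqref{eq:P} to within $N\gamma/2$. The MDS scheme explains the shape of the tradeoff: the multicast load decays exponentially in the time spent on the BC. Some gap to \eqref{eq:P} is unavoidable, by Theorem~\ref{thm:strict}. We do not know whether $1/2$ is the best constant, or whether nonlinear codes can exceed the three-user values in Theorem~\ref{thm:lin}.

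\appendices

\section{Converse for three-user linear schemes}\label{app:lin}

The first, third and fourth terms in Theorem~\ref{thm:lin} are \eqref{eq:P} for $L=1,2,3$. We prove the other two bounds.

Fix a linear scheme. Put $D=D_1+D_2+D_3$, $T=nN\gamma$ and $T'=nN(1-\gamma)$. In this appendix, $Y_k$ is the linear map from $\CC^D$ to the noiseless outputs of user $k$. Let $X_b:\CC^D\to\CC^{M\times\tau}$ give the stale inputs of block $b$, and let $\Hm_{k,b}$ be the channel of user $k$ in that block. For a subspace $A\subseteq\CC^D$, define $c(A)=\sum_bc_b(A)$, where
\[
c_b(A)=\begin{cases}\max_{G\in\CC^{N\times M}}\dim\{GX_b(w):w\in A\}&\text{if }\tau\ge2,\\ N\cdot 1\{X_b(A)\ne0\}&\text{if }\tau=1.\end{cases}
\]
The function $c$ is monotone under inclusion, and for every $k$,
\begin{equation}\label{eq:c}
\dim Y_k(A)\le c(A)+T' .
\end{equation}

\begin{lemma}\label{lem:rank}
Let $\mathcal K\subseteq[3]$. Let $V_0$ be a finite-dimensional space and let $\pi_k:V_0\to\CC^D$, $k\in\mathcal K$, be linear maps, none of which depends on the channel. Almost surely, every subspace $V\subseteq V_0$ with $Y_k(\pi_kV)=0$ for all $k\in\mathcal K$ satisfies
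\[
\dim V+\sum_{k\in\mathcal K}c(\pi_kV)\le\dim V_0 .
\]
\end{lemma}
\begin{proof}
Impose the constraints $\Hm_{k,b}X_b(\pi_kv)=0$ on $V_0$ one after another, in lexicographic order of $(b,k)$. Let $V'\supseteq V$ be the space that remains just before step $(b,k)$. The pair $(V',X_b)$ is independent of $\Hm_{k,b}$.

The dimension drops by the rank of $v\mapsto\Hm_{k,b}X_b(\pi_kv)$ on $V'$. Minors are polynomials in $\Hm_{k,b}$, so almost surely this rank is the largest possible over all channel matrices. For $\tau\ge2$, the drop is therefore at least $c_b(\pi_kV)$. For $\tau=1$, either the drop is $N$, or $\Hm_{k,b}$ is injective on $X_b(\pi_kV')$. In the second case $X_b(\pi_kV)=0$. So the drop is again at least $c_b(\pi_kV)$. Sum over all steps.
\end{proof}

Let $S$ be the kernel of the multicast map, so that $\dim S\ge D-m$. Put $A_k=S\cap\ker Y_k$. By decodability, $w_k=0$ for all $w\in A_k$. Define
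\[
\Rc=\{(v_1,v_2,v_3)\in A_1\times A_2\times A_3:\ v_1+v_2+v_3=0\},
\]
and let $B_k\subseteq A_k$ be the $k$th projection of $\Rc$. Set
\[
\nu=\sum_k\dim A_k,\qquad\sigma=\sum_{i<j}\dim(A_i\cap A_j),\qquad\rho=\dim\Rc=\nu-\dim(A_1+A_2+A_3).
\]
Each $Y_k$ has rank at most $T+T'$, so $\nu\ge3(\dim S-T-T')$. Also $\rho\ge\nu-\dim S$. Hence
\begin{equation}\label{eq:lower}
\nu\ge3(D-m-T-T'),\qquad\rho\ge2(D-m)-3(T+T').
\end{equation}

Below, $\{i,j,k\}=\{1,2,3\}$. We apply Lemma~\ref{lem:rank} three times.

First take $V_0=\{w:w_k=0\}$, $\mathcal K=\{k\}$ and $V=A_k$, with the inclusion map. Summing over $k$ gives
\begin{equation}\label{eq:one}
\nu+\sum_kc(A_k)\le2D .
\end{equation}
Next take $V_0=\{w:w_i=w_j=0\}$, $\mathcal K=\{i,j\}$ and $V=A_i\cap A_j$. The map $Y_k$ is injective on $V$, so \eqref{eq:c} gives $3\dim V\le D_k+2T'$. Thus
\begin{equation}\label{eq:two}
\sigma\le D/3+2T' .
\end{equation}
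Finally, let $V_0$ consist of the triples with $v_1+v_2+v_3=0$ in which each $v_k$ has zero component for user $k$. Its dimension is $D$. With $\mathcal K=[3]$, $\pi_kv=v_k$ and $V=\Rc$, we get
\begin{equation}\label{eq:three}
\rho+\sum_kc(B_k)\le D .
\end{equation}

\subsection{The bound for all $\tau$}

On $\Rc$ we have $Y_k(v_i)=-Y_k(v_j)$. Let $p_k$ be the rank of this map on $\Rc$. Its kernel is isomorphic to $(A_i\cap A_k)\times(A_j\cap A_k)$, so
\[
\sum_kp_k=3\rho-2\sigma .
\]
By \eqref{eq:c}, $p_k\le c(B_{k+1})+T'$, with indices modulo $3$. Then \eqref{eq:three} and \eqref{eq:two} give
\[
4\rho\le D+2\sigma+3T'\le\tfrac53D+7T' .
\]
With \eqref{eq:lower}, this yields $D\le3T'+(36T+24m)/19$, as claimed.

\subsection{The additional bound for $\tau=1$}

Put $q_k=\dim Y_k(A_i+A_j)=\dim(A_1+A_2+A_3)-\dim A_k$. Then $\sum_kq_k=2\nu-3\rho$.

In a given block $b$, let $\alpha$ be the number of $k$ with $X_b(A_k)\ne0$, and let $\beta\le\alpha$ be the number of $k$ with $X_b(B_k)\ne0$. The stale output of user $k$ in this block contributes at most $N$ to each of $q_k$ and $p_k$. It contributes to $q_k$ only if $X_b$ is nonzero on $A_i$ or on $A_j$. It contributes to $p_k$ only if $X_b$ is nonzero on both $B_i$ and $B_j$. The numbers of such users $k$ are $\min\{2\alpha,3\}$ and $\binom\beta2$. For all integers $0\le\beta\le\alpha\le3$,
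\[
6\min\{2\alpha,3\}+5\tbinom\beta2\le6+6\alpha+3\beta .
\]
Multiply by $N$, sum over the blocks, and allow $T'$ in each rank for the non-stale outputs. We obtain
\[
6(2\nu-3\rho)+5(3\rho-2\sigma)\le33T'+6T+6\sum_kc(A_k)+3\sum_kc(B_k).
\]
By \eqref{eq:one}--\eqref{eq:three},
\[
18\nu\le33T'+6T+15D+10\sigma\le53T'+6T+\tfrac{55}3D .
\]
With \eqref{eq:lower}, this yields $D\le3T'+18(10T+9m)/107$. Theorem~\ref{thm:lin} follows.

\section{Converse for arbitrary three-user codes}\label{app:strict}

We prove Theorem~\ref{thm:strict}, in the notation of Section~\ref{sec:conv}. It suffices to consider an achievable tuple $(d,d,d)$. Put $\lambda=n\log P$ and $Z=(Y_0,\Omega)$, and write $\hv_k^\T[t]$ for the channel of user $k$. The power constraint gives $h(Y_k)\lesssim\lambda$. By \eqref{eq:key} with $L=2$, for all $i\ne j$,
\begin{equation}\label{eq:pair}
h(Y_i,Y_j\mid Z)\gtrsim\bigl(\tfrac83d-\dM\bigr)\lambda .
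\end{equation}
We construct four message tuples that the users confuse in a cycle. We then bound, from both sides, what these tuples reveal about the channel.

\subsection{The cycle}

Start from $(W,Y_1,Y_2,Z)$. Given $(Y_2,Z)$, draw $(W',Y_3')$ from the conditional law of $(W,Y_3)$, independently of $(W,Y_1)$. Put $U=(Y_1,Y_3',Z)$. Given $U$, draw an independent copy $(\tilde W,\tilde Y_2,\tilde W')$ of $(W,Y_2,W')$. Let
\[
C=(W,W',\tilde W,\tilde W').
\]
Four pairs of tuples share an output:
\begin{itemize}
\item $W$ and $\tilde W$ share the output $Y_1$ of user 1;
\item $W$ and $W'$ share the output $Y_2$ of user 2;
\item $\tilde W$ and $\tilde W'$ share the output $\tilde Y_2$ of user 2;
\item $W'$ and $\tilde W'$ share the output $Y_3'$ of user 3.
\end{itemize}
In each case, either tuple has the same joint law with that output and $Z$ as in the original code.

\subsection{An upper bound on $I(C;\Omega)$}

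Two tuples that share an output of user $k$ agree in their $k$th message, except with at most twice the error probability. By Fano's inequality, $H(C)\lesssim(12-4)d\lambda=8d\lambda$.

By the two conditional independences in the construction,
\begin{align*}
H(W,W'\mid Z)&\ge2H(W\mid Z)-I(W;Y_2\mid Z),\\
H(C\mid Z)&\ge2H(W,W'\mid Z)-I(W,W';Y_1,Y_3'\mid Z).
\end{align*}
The first mutual information is $\lesssim\lambda$. The second is $\lesssim2\lambda$, because $Y_1$ and $Y_3'$ are independent Gaussians with identity covariance given $(W,W',Y_2,Z)$. Since $Y_0$ is a function of $(W,\Omega)$,
\[
H(C\mid\Omega)=H(Y_0\mid\Omega)+H(C\mid Z)\gtrsim4H(W)-3H(Y_0\mid\Omega)-4\lambda\gtrsim(12d-3\dM-4)\lambda .
\]
Therefore
\begin{equation}\label{eq:up}
I(C;\Omega)\lesssim(4+3\dM-4d)\lambda .
\end{equation}

\subsection{A lower bound on $I(C;\Omega)$}

Let $x_t(\cdot)$ be the encoder at time $t$, given the past channels $\Omega^{t-1}$. Define
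\[
\Delta_{1,t}=x_t(W)-x_t(\tilde W),\quad\Delta_{2,t}=x_t(W)-x_t(W'),\quad\Delta_{3,t}=x_t(W')-x_t(\tilde W'),
\]
and put $\Sigma_k=\sum_t\E\log(1+\|\Delta_{k,t}\|^2)$. By the power constraint, $\Sigma_k\lesssim\lambda$.

Each $\Delta_{k,t}$ is a function of $(C,\Omega^{t-1})$. Its two tuples share an output of user $k$, so $\hv_k^\T[t]\Delta_{k,t}$ is a difference of two $\mathcal{CN}(0,1)$ variables. Its second moment is thus at most $4$.

We use the variational inequality for relative entropy: in nats, $D(\mathsf P\|\mathsf Q)\ge\E_{\mathsf P}f-\ln\E_{\mathsf Q}e^f$. Let $\mathsf P$ be the joint law of $(C,\Omega^{t-1})$ and $\hv_k[t]$, let $\mathsf Q$ be the product of these two marginals, and let
\[
f=\ln(1+\|\Delta_{k,t}\|^2)-|\hv_k^\T[t]\Delta_{k,t}|^2 .
\]
Since $\hv_k[t]$ is standard complex Gaussian, $\E_{\mathsf Q}e^f=1$. Hence
\[
I(C,\Omega^{t-1};\hv_k[t])\ge\E\log(1+\|\Delta_{k,t}\|^2)-4\log e .
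\]
The channel vectors are independent, so the chain rule gives
\begin{equation}\label{eq:align}
I(C;\Omega)\ge\sum_{t}\sum_{k}I(C,\Omega^{t-1};\hv_k[t])\gtrsim\Sigma_1+\Sigma_2+\Sigma_3 .
\end{equation}

It remains to bound the $\Sigma_k$ from below. For a complex random variable $\zeta$ and $\epsilon>0$, comparison with the density $\frac\epsilon\pi(1+|\zeta|^2)^{-1-\epsilon}$ gives
\[
h(\zeta)\le(1+\epsilon)\,\E\log(1+|\zeta|^2)+\log(\pi/\epsilon).
\]
If $\zeta=\hv^\T\Delta+z$, then $1+|\zeta|^2\le(1+\|\hv\|^2+|z|^2)(1+\|\Delta\|^2)$. So if $\hv$ and $z$ have standard Gaussian marginals, then
\[
h(\zeta)\le(1+\epsilon)\,\E\log(1+\|\Delta\|^2)+O_{\epsilon,M}(1),
\]
whatever the dependence between $\hv$, $\Delta$ and $z$.

Apply this to
\[
y_1[t]-\hv_1^\T[t]x_t(W'),\qquad y_2[t]-\hv_2^\T[t]x_t(\tilde W),\qquad y_2[t]-\hv_2^\T[t]x_t(\tilde W'),
\]
which have this form with $\Delta=\Delta_{2,t}$, $\Delta_{1,t}$ and $\Delta_{3,t}$, respectively. Sum over $t$. As $\epsilon$ is arbitrary, we get
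\begin{align*}
\Sigma_2&\gtrsim h(Y_1\mid W',\Omega)\ge h(Y_1\mid Y_2,Z),\\
\Sigma_1&\gtrsim h(Y_2\mid\tilde W,\Omega)\ge h(Y_2\mid U),\\
\Sigma_3&\gtrsim h(Y_2\mid\tilde W',\Omega)\ge h(Y_2\mid U).
\end{align*}
In each line, the second step adds conditioning and then uses conditional independence. By \eqref{eq:pair},
\begin{align*}
h(Y_1\mid Y_2,Z)&\gtrsim\bigl(\tfrac83d-\dM-1\bigr)\lambda,\\
h(Y_2\mid U)&=h(Y_1,Y_2\mid Z)+h(Y_3\mid Y_2,Z)-h(Y_1,Y_3'\mid Z)\gtrsim\bigl(\tfrac{16}3d-2\dM-3\bigr)\lambda .
\end{align*}
So \eqref{eq:align} gives $I(C;\Omega)\gtrsim(\frac{40}3d-5\dM-7)\lambda$.

Comparing this with \eqref{eq:up}, we obtain $\frac{52}3d\le11+8\dM$, that is, $\dsum\le(99+72\dM)/52$. At $\dM=\frac65$ the bound equals $\frac{927}{260}<\frac{18}5$, whereas $(\frac65,\frac65,\frac65)$ satisfies \eqref{eq:P}. This proves Theorem~\ref{thm:strict}.

\end{document}
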